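\documentclass{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\xhdr}[1]{\paragraph*{{\bf #1}}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\lab}[3]{\langle #1;#2,#3\rangle}

\begin{document}

\title{Coalitions and Stability in the Max $k$-Cut Game:\\ Strong Equilibria Need Not Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the max $k$-cut game, each node of a graph picks one of $k$ colors and tries to avoid the colors of its neighbors. It has been open since 2009 whether this game always has a strong equilibrium. We show that the answer is no for every $k\ge 3$, even on simple unweighted graphs. On weighted graphs, coalitions of four already destroy existence, and four is best possible. We also find the exact threshold for approximate equilibria: some coloring always prevents every coalition from more than halving the conflicts of all its members, and no factor below $2$ can be guaranteed. Finally, deciding whether an unweighted graph has a strong equilibrium is $\Sigma_2^p$-complete.
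\end{abstract}

\section{Introduction}

Many models of decentralized choice concern agents who want to stay out of each other's way. Nearby transmitters, for example, prefer different channels. When the harm from a collision is mutual, an agent who reduces her own harm reduces the total as well. So there is always an arrangement that no individual wants to leave.

This reasoning says much less once agents can act together. If two members of a group end a collision between them, both count the saving, although the total falls only once. The group may therefore profit from a move that is bad for the network, and it is no longer clear that any arrangement can last.

\xhdr{Formalizing the Question}
The standard model is the {\em max $k$-cut game}. We have an undirected graph with positive integer edge weights, and each node chooses a color in $[k]=\{1,\dots,k\}$. An {\em unweighted} graph is a simple graph with all weights equal to $1$. In a coloring $\sigma$, node $v$ pays $\cost_v(\sigma)$, the total weight of its edges to nodes of its own color. Equivalently, it earns the weight of its other edges.

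A {\em defection} from $\sigma$ is a coloring $\tau\neq\sigma$ such that $\cost_v(\tau)<\cost_v(\sigma)$ for every node $v$ that changes color. We call these nodes the {\em movers}, and their number the {\em size} of the defection. A coloring is {\em $q$-stable} if it has no defection of size at most $q$, and {\em stable} if it has none at all. Thus $1$-stable colorings are Nash equilibria, and stable colorings are strong equilibria in the sense of Aumann \cite{Aumann}.

Gourv\`es and Monnot \cite{GM09,GM10} proved that stable colorings exist for $k=2$, and raised the question of whether they exist for $k\ge3$. The question has remained open for both weighted and unweighted graphs \cite{CFGM,GMMPR,Gogoi}. We settle it here.

\xhdr{Stability as Blocking}
Our approach has parallels in the work of Kleinberg and Ligett \cite{KL} on information-sharing networks. They treat a stable outcome as a graph coloring in which every group that would like to move is blocked. This view lets them break stability with ties of very different strengths: the strong ties dictate the arrangement, and the weak ties then supply a defection from it. It also gives hardness results, because the search for an unblocked group is a search for an independent set.

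Our constructions have a similar shape, but the max $k$-cut game poses a new obstacle. It has no friendly ties, so a node can be held in place only by neighbors who occupy its other colors. Before it can defect, some of those neighbors must leave, and each of them must strictly gain by leaving. Our constructions arrange for the nodes that enforce a coloring to profit from abandoning it together.

\xhdr{Our Results: Existence}
For every $k\ge3$ we give a weighted graph on $k+4$ nodes with no $4$-stable coloring (Theorem~\ref{thm:weighted}). Since $3$-stable colorings always exist, this determines exactly which coalition sizes can be tolerated on weighted graphs.

Weights are not the cause of the failure. For every $k\ge3$ there is an unweighted graph with no stable coloring, and indeed with no $45$-stable coloring (Theorem~\ref{thm:unweighted}). Unweighted graphs always have $7$-stable colorings \cite{GMMPR}. We leave open where between $8$ and $45$ existence first fails.

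\xhdr{Our Results: Approximate Stability}
One might hope to restore existence by ignoring small gains. For $\alpha\ge1$, say that a defection has {\em factor $\alpha$} if $\alpha\cdot\cost_v(\tau)<\cost_v(\sigma)$ for every mover. A coloring with no such defection is {\em $\alpha$-approximately stable}. A simple potential argument gives existence for $\alpha=2$. We prove that this is tight for every $k\ge3$, even on unweighted graphs (Corollary~\ref{cor:two}).

The main step is a general transformation that turns any cycle of defections into a graph with no stable coloring (Theorem~\ref{thm:cycles}). Consequently, $\alpha$-approximately stable colorings exist on all graphs only if defections with factor $\alpha$ never cycle.

\xhdr{Our Results: Computation}
For every fixed $k\ge3$, deciding whether an unweighted graph has a stable coloring is $\Sigma_2^p$-complete (Theorem~\ref{thm:sigma}). For each fixed $q\ge4$, deciding whether a weighted graph has a $q$-stable coloring is NP-complete (Theorem~\ref{thm:np}).

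\xhdr{Organization of the Paper}
Section~\ref{sec:related} reviews earlier work and the techniques we borrow. Section~\ref{sec:existence} gives the counterexamples, Section~\ref{sec:approx} treats approximate stability, and Section~\ref{sec:computation} contains the hardness results. Throughout, $k\ge3$ is fixed.

\section{Related work}
\label{sec:related}

Earlier work on this question has mostly examined {\em optimal} colorings, which minimize the total weight of monochromatic edges. An unstable optimal coloring does not decide the question, since some other coloring may be stable. Our constructions have to exclude every coloring.

\xhdr{Stability of Optimal Colorings}
Gourv\`es and Monnot \cite{GM09,GM10} showed that optimal colorings of weighted graphs are $3$-stable but need not be $4$-stable. Carosi et al.\ \cite{CFGM} showed that defections by minimal coalitions can cycle, and that optimal colorings of unweighted graphs are $5$-stable. Garuglieri et al.\ \cite{GMMPR} raised $5$ to $7$.

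The conjecture that optimal colorings of unweighted graphs are always stable was recently refuted by Gogoi \cite{Gogoi}, whose paper is the closest to ours. His example has a defection from one optimal coloring to another, and he notes that it leaves existence unresolved. Like him, we use a complete multipartite graph of ``anchors'' to confine four groups of nodes to two colors each. He controls the anchors in colorings of small total cost, whereas Lemma~\ref{lem:anchors} controls them in every stable coloring.

\xhdr{Coordination Games}
When neighbors want to agree, edges are weighted, and nodes have different sets of colors, strong equilibria are known not to exist in general \cite{Apt}. For polymatrix coordination games, Rahn and Sch\"afer \cite{RS} proved that coalitional improvements by a factor $\alpha$ terminate for $\alpha\ge2$ and can cycle for $\alpha<2$. Observation~\ref{obs:two} and Lemma~\ref{lem:cycle} are analogues of these two facts, and our cycle follows theirs in using geometric weights. The passage from a cycle to non-existence is the new step. It simulates a circuit with rapidly decreasing edge weights, a device familiar from local search for cuts \cite{SY}.

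\xhdr{Complexity of Group Stability}
The existence of a strong equilibrium is $\Sigma_2^p$-complete in general graphical games \cite{GGS}, as is the existence of a core partition in additive hedonic games \cite{Woeginger}. Those models allow far richer preferences than ours. Our reduction resembles that of \cite{KL} in making a defecting group encode an independent set.

\section{Existence of stable colorings}
\label{sec:existence}

It is convenient to work first in a slightly richer model. In a {\em priced instance}, each node $v$ has a price $p_v(c)\in\{0,1,2,\dots\}\cup\{\infty\}$ for each color $c$, which is added to its cost when it uses $c$. The colors of finite price form the {\em list} of $v$. Lists are non-empty, and nodes use only colors on their lists.

Infinite prices can be made finite. Let $C$ bound the weighted degree plus the largest finite price of each node, and replace $\infty$ by any integer $D>2C$. A node on a color of price $D$ can defect alone with factor $2$. No defection from a coloring that respects the lists uses such a color. So the replacement preserves the stable colorings, the $q$-stable colorings, and the $\alpha$-approximately stable colorings for $\alpha\le2$. We make it whenever we remove prices below.

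\subsection{Weighted graphs}

Let $M(\sigma)$ be the total weight of monochromatic edges. We recall why its minimizers resist small groups, since the proof shows what a counterexample should look like.

\begin{observation}[\cite{GM09,GM10}]
Every optimal coloring of a weighted graph is $3$-stable.
\end{observation}

\begin{proof}
Let $\tau$ be a defection from an optimal coloring $\sigma$, with set of movers $S$. Let $M_S$ count only the edges inside $S$. Then
\[
0<\sum_{v\in S}\bigl(\cost_v(\sigma)-\cost_v(\tau)\bigr)
=\bigl(M(\sigma)-M(\tau)\bigr)+\bigl(M_S(\sigma)-M_S(\tau)\bigr).
\]
Hence $M_S(\tau)<M_S(\sigma)$, so two movers $u,v$ start on the same color and end on different colors. Neither can gain by moving alone, as that would lower $M$. So some mover leaves the color $\tau(u)$ and another leaves $\tau(v)$. This gives four movers.
\end{proof}

We now build an instance with exactly these four roles. It has nodes $u,v,x,y$ and edge weights
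\[
w_{uv}=8,\qquad w_{ux}=w_{vy}=2,\qquad w_{vx}=w_{uy}=4 .
\]
The prices are as follows, and all further colors have price $\infty$. The integer $e\ge0$ is needed only in Section~\ref{sec:computation}.
\[
\begin{array}{c|cccc}
 & u & v & x & y\\ \hline
\text{color }1 & 0 & 0 & e & 0\\
\text{color }2 & 7 & \infty & 1 & \infty\\
\text{color }3 & \infty & 7 & \infty & 1
\end{array}
\]

\begin{lemma}\label{lem:four}
Every $1$-stable coloring of this instance has $(u,v,x,y)=(1,1,2,3)$. This coloring has a defection if and only if $e=0$.
\end{lemma}

\begin{proof}
Suppose $x$ has color $1$ in a $1$-stable coloring. It would pay at most $3$ on color $2$, so $v$ does not have color $1$. Then $u$ pays at most $6$ on color $1$ and at least $7$ on color $2$, so $u$ has color $1$. But now $x$ pays at least $2$ and would pay $1$ on color $2$, a contradiction.

So $x$ has color $2$. The same argument with $(u,x)$ and $(v,y)$ exchanged shows that $y$ has color $3$. Each of $u,v$ now pays at most $8$ on color $1$ and $9$ on its other color, so both have color $1$.

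The four costs are $8,8,1,1$. If $e=0$, moving to $(2,3,1,1)$ lowers them to $7,7,0,0$. If $e\ge1$, then $x$ cannot gain, so it stays. It follows in turn that $u$, $y$ and $v$ cannot gain.
\end{proof}

\begin{theorem}\label{thm:weighted}
There is a weighted graph on $k+4$ nodes with no $4$-stable coloring.
\end{theorem}

\begin{proof}
Take the instance above with $e=0$, and add anchors $r_1,\dots,r_k$. Replace each positive price $p_z(c)$ by an edge $zr_c$ of that weight. Join every two anchors by an edge heavier than all the preceding edges together.

If two anchors share a color, one of them gains by moving to a color that no anchor has. So in a $1$-stable coloring we may rename the colors so that $r_c$ has color $c$. The other four nodes then face exactly their prices, and Lemma~\ref{lem:four} gives a defection of size four.
\end{proof}

\subsection{Unweighted graphs}

To remove the weights we replace each of the four nodes by a set of nodes. The danger is that a set may split between its two colors and create new equilibria. The sizes below are chosen to prevent this. With Section~\ref{sec:computation} in mind, we allow an arbitrary graph in the place of $x$.

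Let $\Gamma$ be an unweighted graph on a set $X$ of $m$ nodes, with degrees $d_x$. Let $K\ge2$ and $e_x\ge0$ (for $x\in X$) be integers. Call $x$ {\em free} if $e_x=0$. Put
\[
g=m+6,\qquad a=m+11,\qquad b=3g=3m+18 .
\]
Add a set $U$ of $a$ nodes, a set $V=V_1\cup V_2\cup V_3$ with $|V_l|=g$, and a set $Y=Y_1\cup Y_2\cup Y_3$ with $|Y_l|=2$. Join $U$ completely to $V\cup X\cup Y$, join $V$ completely to $X$, and join each $V_l$ completely to $Y_l$. All edges have weight $1$. The prices are as follows, with $\infty$ for all further colors.
\[
\begin{array}{c|cccc}
 & U & V & x\in X & Y\\ \hline
\text{color }1 & 0 & 0 & d_x+e_x & 0\\
\text{color }2 & b-m+K-1 & \infty & 1 & \infty\\
\text{color }3 & \infty & a-1 & \infty & 1
\end{array}
\]
The {\em base coloring} gives color $1$ to $U\cup V$, color $2$ to $X$, and color $3$ to $Y$.

\begin{lemma}\label{lem:gadget}
Every $1$-stable coloring of this instance equals the base coloring. The base coloring has a defection if and only if $\Gamma$ has an independent set of $K$ free nodes.
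\end{lemma}

\begin{proof}
Consider a $1$-stable coloring. Let $i$, $j$ and $j_l$ be the numbers of nodes of color $1$ in $U$, $V$ and $V_l$.

Suppose some $x\in X$ has color $1$. It pays at least $d_x+i+j$, and would pay at most $1+d_x+(a-i)$ on color $2$. Hence $2i+j\le a+1$. In particular $i<a$, so some node of $U$ has color $2$. That node pays at least $b-m+1=2m+19$. On color $1$ it would pay at most $j+m+6\le 2m+18$, a contradiction. So all of $X$ has color $2$.

Suppose some $y\in Y_l$ has color $1$. It pays $i+j_l$, and would pay $1+(g-j_l)$ on color $3$. Hence $i+2j_l\le g+1$. In particular $j_l<g$, so some node of $V_l$ has color $3$. That node pays at least $a-1=m+10$. On color $1$ it would pay at most $i+2\le m+9$, a contradiction. So all of $Y$ has color $3$.

Now a node of $U$ pays $b+K-1>b$ on color $2$ and at most $b$ on color $1$. A node of $V$ pays $a+1$ on color $3$ and at most $a$ on color $1$. This proves the first claim.

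In the base coloring, the costs in $U,V,X,Y$ are $b$, $a$, $d_x+1$ and $1$. Let $I$ be an independent set of $K$ free nodes. Move $U$ to color $2$, $V$ to color $3$, and $I\cup Y$ to color $1$. The movers then pay $b-1$, $a-1$, $d_x$ and $0$, so this is a defection.

Conversely, consider any defection, and let $I$ be its set of movers in $X$. A mover in $X\cup Y$ gains only if none of its neighbors ends on color $1$. A mover in $X$ must also be free. So $I$ is an independent set of free nodes, and if any node of $X\cup Y$ moves then all of $U$ moves. A mover in $V_l$ gains only if $Y_l$ moves. Thus in every case some node of $U$ moves. Its new cost is $(b-m+K-1)+(m-|I|)$, which is below $b$ only if $|I|\ge K$.
\end{proof}

It remains to remove the prices without using heavy edges. We take a large clique as the set of anchors. We cannot predict how it will be colored, so we attach enough copies of the instance that one of them always sees the right colors.

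\begin{lemma}\label{lem:clique}
For every unweighted priced instance $\mathcal I$ there is an unweighted graph $G$ such that the following holds for all $q\ge1$ and $1\le\alpha\le2$. If $G$ has a $q$-stable (respectively, $\alpha$-approximately stable) coloring, then so does $\mathcal I$.
\end{lemma}

\begin{proof}
All prices are at most $D$. Put $\gamma=(8k)^{-kD}$. Take a clique on $N\ge8kD$ nodes and $N\lceil k/\gamma\rceil$ disjoint copies of $\mathcal I$. For each copy, independently choose a uniformly random sequence of $kD$ distinct clique nodes, and cut it into $k$ blocks of length $D$. Join each node $v$ of the copy to the first $p_v(c)$ nodes of block $c$, for every $c$.

Call a coloring of the clique {\em balanced} if it uses each color at least $N/(4k)$ times. A copy {\em fits} the coloring if, for every $c$, all of its block $c$ has color $c$. For a fixed balanced coloring, each copy fits with probability at least $\gamma$, since $N/(4k)-D\ge N/(8k)$. So the probability that some balanced coloring has no fitting copy is at most $k^N\exp(-kN)<1$. Fix a graph $G$ in which every balanced coloring has a fitting copy.

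At most $\beta N$ edges leave the clique, where $\beta$ does not depend on $N$. In any coloring, the largest color class of the clique therefore contains a node with at most $\beta k$ neighbors outside the clique. This node pays at least $N/k-1$. If the coloring is not balanced, it can move and pay at most $N/(4k)+\beta k$. For large $N$ this is a defection of size one with factor $2$.

Hence a coloring of $G$ that is stable in either sense is balanced on the clique. The nodes of a fitting copy face exactly their prices, so any defection within that copy of $\mathcal I$ is a defection in $G$ with the same costs.
\end{proof}

\begin{theorem}\label{thm:unweighted}
There is an unweighted graph with no $45$-stable coloring. In particular, its max $k$-cut game has no strong equilibrium.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:gadget} with $K=2$ and with $\Gamma$ consisting of two free, non-adjacent nodes. The instance has $13+24+2+6=45$ nodes and no stable coloring. Now apply Lemma~\ref{lem:clique}.
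\end{proof}

Using Lemma~\ref{lem:anchors} below in place of Lemma~\ref{lem:clique} gives a fully explicit unweighted graph with no stable coloring.

\section{Approximate stability}
\label{sec:approx}

\subsection{The potential function and its limit}

\begin{observation}\label{obs:two}
Every optimal coloring of a weighted graph is $2$-approximately stable.
\end{observation}

\begin{proof}
Let $\tau$ be a defection from $\sigma$ with factor $2$ and set of movers $S$. The monochromatic edges meeting $S$ weigh at least $\frac12\sum_{v\in S}\cost_v(\sigma)$ before the move, and at most $\sum_{v\in S}\cost_v(\tau)$ after it. Other edges are unaffected, so $M(\tau)<M(\sigma)$.
\end{proof}

Below $2$, no potential function can work. In the next example one group carries half of the total cost, and at each step it joins with almost everyone else to pass this burden to the next group.

\begin{lemma}\label{lem:cycle}
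For every $\alpha<2$, some weighted graph has a cycle of defections with factor $\alpha$.
\end{lemma}

\begin{proof}
Choose a positive multiple $m$ of $3$ with $2-2^{2-m}>\alpha$. The nodes are the pairs $(i,c)\in\mathbb Z_m\times\mathbb Z_3$, and the three nodes with first coordinate $i$ form {\em layer} $i$. For each node $(j,c)$ and each $d\in\{1,\dots,m-1\}$, join $(j,c)$ to $(j-d,c-1)$ with weight $2^{m-1-d}$.

Identify three of the colors with $\mathbb Z_3$. For $t\in\mathbb Z_m$, define
\[
\sigma_t(i,c)=\begin{cases}c+t-1&\text{if }i=t,\\ c+t&\text{otherwise.}\end{cases}
\]
The edge from $(j,c)$ to $(j-d,c-1)$ is monochromatic in $\sigma_t$ exactly when $j=t$. So a node of layer $t-d$ pays $2^{m-1-d}$, and a node of layer $t$ pays $2^{m-1}-1$.

From $\sigma_t$ to $\sigma_{t+1}$, layer $t+1$ keeps its colors. The cost in layer $t$ falls to $2^{m-2}$, a ratio of $2-2^{2-m}$. The cost in every other layer is halved. Thus each $\sigma_{t+1}$ is a defection from $\sigma_t$ with factor $\alpha$.
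\end{proof}

\subsection{From cycles to non-existence}

A graph with a cycle of defections may still have stable colorings off the cycle. We eliminate them with two attachments. A heavy {\em control} part confines the graph to the colorings on the cycle. A light {\em observer} part detects the current coloring and places a weak conflict on every control node. This gives the control nodes their reason to join the next defection.

\begin{theorem}\label{thm:cycles}
Let $1\le\alpha<2$. If some weighted graph $G$ has a cycle of defections with factor $\alpha$, then some unweighted graph has no $\alpha$-approximately stable coloring.
\end{theorem}

\begin{proof}
Let $\sigma_1,\dots,\sigma_m$ be the colorings on a shortest such cycle, so that they are distinct. Call the elements of $T=\{1,\dots,m\}$ {\em states}.

We construct a weighted instance containing $G$, called the {\em blueprint}, in which every price is $0$ or $\infty$. Each of its nodes $z$ has a {\em label} $\lambda_z:T\to[k]$, giving its intended color in each state. A node $v$ of $G$ has label $\lambda_v(t)=\sigma_t(v)$. We then expand the blueprint into an unweighted priced instance and show that this has no $\alpha$-approximately stable coloring. By Lemma~\ref{lem:clique}, this suffices.

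\step{Weights.}
The edges of the blueprint will be added one at a time: first those of the control part, then those of $G$, and then those of the observer part. We assign weights in the reverse order. Each edge outside $G$ gets a weight that is a perfect square and at least ten times the total weight of all later edges.

Let $\eta$ be the total weight of the observer edges. The edges of $G$ get their original weights times an integer $\Lambda$ so large that
\begin{equation}\label{eq:slack}
\alpha\bigl(\Lambda\,\cost_v(\sigma_{t'})+\eta\bigr)<\Lambda\,\cost_v(\sigma_t)
\end{equation}
for every step $\sigma_t\to\sigma_{t'}$ of the cycle and every mover $v$ in it. The costs here are those of $G$.

\step{The expansion.}
Some control edges will be called {\em special}. They will form a matching, and no other edge will have both ends among their endpoints. Let $\ell$ be a common multiple of all weights, and put $L=\ell^2$. Replace each node $z$ by $n_z$ copies with the same list. Here $n_z=\ell\sqrt w$ if $z$ lies on a special edge of weight $w$, and $n_z=L$ otherwise. In both cases $n_z\ge\ell$ and $n_z$ divides $L$.

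A special edge becomes a complete bipartite graph. Any other edge $yz$, of weight $w$, has an endpoint $y$ with $n_y=L$. We join copy $i$ of $y$ to copies $i+1,\dots,i+w$ of $z$, modulo $n_z$. For either kind of edge and either endpoint $z$, an edge of weight $w$ gives each copy of $z$ exactly $wL/n_z$ neighbors. So the copies of $z$ see the weights of the blueprint, all scaled by one factor.

Suppose for a contradiction that the expansion has an $\alpha$-approximately stable coloring, and fix one. It has no defection with factor $2$. Say that a node is {\em set} to $c$ if all its copies have color $c$. We use two facts.

\medskip\noindent{\em Fact 1. Consider an initial segment of the edges at $z$ that contains no edge of $G$. Suppose that the other endpoints are all set, and that some color on the list of $z$ is used by none of them. Then no copy of $z$ shares a color with any of them.}

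\smallskip
Indeed, a copy that did could move to the unused color. It would then pay only for later edges, which is at most a tenth of what it paid before.

\medskip\noindent{\em Fact 2. Let $hz$ be a special edge, with colors $1$ and $2$ on both lists. Suppose that all copies of $h$ and $z$ use these two colors, and that all earlier edges at $h$ and $z$ lead to nodes set to $3$. Then one of $h,z$ is set to $1$ and the other to $2$.}

\smallskip
To see this, put $n=n_h=n_z$. Let $H_c$ and $Z_c$ be the sets of copies of $h$ and $z$ with color $c$. On colors $1$ and $2$, a copy pays at most $n/10$ outside the complete bipartite graph. By symmetry assume that $H_1$ is a largest of the four sets. Then $|H_1|\ge n/2$ and $|Z_2|\ge|H_2|$.

If $|H_2|>n/5$, let $H_2$ and $Z_1$ exchange colors. Each mover's cost falls from more than $n/5$ to at most $n/10$, which is impossible. So $|H_2|\le n/5$. A member of $Z_1$ would then pay at least $4n/5$, against at most $3n/10$ on color $2$, so $Z_1$ is empty. A member of $H_2$ would now pay at least $n$, against at most $n/10$ on color $1$, so $H_2$ is empty. This proves Fact~2.

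\medskip
We now describe the blueprint. As we go, we verify the following invariant for our fixed coloring:
\begin{center}
{\em there is a state $t$ such that every node $z$ added so far is set to $\lambda_z(t)$.}
\end{center}
For $A\subseteq T$ and colors $a\ne b$, write $\lab{A}{a}{b}$ for a node whose label is $a$ on $A$ and $b$ elsewhere. Unless we say otherwise, its list is $\{a,b\}$. The set $A$ is {\em available} if we have such a node for all $a\ne b$. An edge is {\em proper} if the labels of its ends differ in every state.

\step{Operation 1: changing colors.}
Given one node $\lab{A}{a}{b}$, we can make $A$ available using only proper edges. First add $\lab{A}{b}{a}$ and join it to the given node. Fact~1 sets it correctly.

Next, for $c\notin\{a,b\}$, add $z=\lab{A}{a}{c}$ joined to $\lab{A}{b}{a}$, and $z'=\lab{A}{c}{a}$ joined to $\lab{A}{a}{b}$. Then add the edge $zz'$. If $t\in A$, Fact~1 sets $z'$ to $c$ through its first edge, and then sets $z$ to $a$ through its first two edges. If $t\notin A$, it sets $z$ to $c$ and then $z'$ to $a$. Replacing one color at a time in this way reaches every pair of colors.

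\step{Operation 2: arbitrary labels.}
If all singletons are available, we can add a node with any label using only proper edges. First let $A\subseteq T$, and let $a,b,c$ be distinct colors. Add $z=\lab{A}{a}{b}$ joined to $\lab{\{s\}}{a}{c}$ for all $s\notin A$. Add $z'=\lab{A}{b}{a}$ joined to $\lab{\{s\}}{a}{c}$ for all $s\in A$. Then add the edge $zz'$. If $t\in A$, Fact~1 sets $z'$ to $b$ and then $z$ to $a$. The case $t\notin A$ is symmetric. So every set can be made available.

Now, given a label $\lambda$, add a node with list $[k]$ and join it to $\lab{\lambda^{-1}(a)}{b}{a}$ for all $a\ne b$. In each state $s$, the labels of these neighbors take exactly the values other than $\lambda(s)$. So the edges are proper, and Fact~1 sets the new node to $\lambda(t)$.

\step{The control part.}
Let $A_s=\{s,\dots,m\}$. We make $A_1=T$ available by adding, for all $a\ne b$, a node $\lab{T}{a}{b}$ with list $\{a\}$. For $s=1,\dots,m-1$ we then perform the following round. At its start, $A_s$ is available and all existing labels are constant on $A_s$.
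\begin{enumerate}
\item Add a node $h$ with list $\{1,2,3\}$, whose label is $1$ at $s$, $2$ on $A_{s+1}$, and $3$ outside $A_s$. Join it to $\lab{A_s}{3}{1}$ and $\lab{A_s}{3}{2}$.
\item Add $z=\lab{\{s\}}{2}{1}$ and join it to $\lab{A_s}{3}{2}$. Then add the special edge $hz$.
\item Add $z'=\lab{A_{s+1}}{1}{2}$ and join it to $h$ and $\lab{A_s}{3}{1}$.
\item Use Operation~1 to make $\{s\}$ and $A_{s+1}$ available.
\end{enumerate}
All these edges are proper, and the special edges have the structure promised above.

If $t\notin A_s$, Fact~1 sets $h,z,z'$ to $3,1,2$, as their labels require. If $t\in A_s$, Fact~1 keeps the copies of $h$ off color $3$. By Fact~2, the pair $(h,z)$ is then set to $(1,2)$ or to $(2,1)$. We replace $t$ by $s$ in the first case and by $s+1$ in the second. This does not affect the earlier nodes, whose labels are constant on $A_s$. Fact~1 then sets $z'$ correctly.

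After the last round all singletons are available, including $A_m=\{m\}$. We add the nodes of $G$ by Operation~2, and after that the edges of $G$. The nodes added so far, other than those of $G$, are the {\em control nodes}.

\step{The observer part.}
We now make all singletons available a second time, using no control nodes. In this part, ``available'' refers only to the new nodes, and edges need not be proper.

Let $a\ne b$, and let $Q$ be a set of nodes whose labels never take both values $a$ and $b$ in the same state. Let $A$ be the set of states in which one of them takes the value $a$. Add $z=\lab{A}{b}{a}$. Join it first to $Q$, and then to a new node with list $\{b\}$ and constant label $b$. If $t\in A$, Fact~1 applied to the edges to $Q$ sets $z$ to $b$. If $t\notin A$, Fact~1 applied to all these edges sets $z$ to $a$. Operation~1 then makes $A$ available.

Taking $Q=\{v\}$ for a node $v$ of $G$ yields the set $\{s:\sigma_s(v)=a\}$. Taking $Q=\{\lab{A'}{a}{c},\lab{A''}{a}{c}\}$, with $c\notin\{a,b\}$, yields the union of two available sets $A'$ and $A''$. The complement of an available set is available by definition. Since the colorings $\sigma_s$ are distinct, these operations yield every singleton.

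Finally, for each control node $z$, use Operation~2 to add an observer node $z^*$ with the same label. After all of these are in place, add the edges $zz^*$.

\step{The defection.}
By the invariant, every node is set to its label in some state $t$. Let $\sigma_t\to\sigma_{t'}$ be the next step of the cycle. Recolor all copies of control nodes and of nodes of $G$ according to state $t'$, and leave the observer nodes alone.

Consider a copy of a control node $z$ that changes color. It had positive cost, because of $z^*$. It now has cost zero, because $z^*$ has stayed behind and every other edge at $z$ is a proper edge to a node in state $t'$. A copy of a node of $G$ that changes color pays nothing on control edges, so by~\eqref{eq:slack} it improves by a factor greater than $\alpha$. Some node of $G$ does change color. We have found a defection with factor $\alpha$, a contradiction.
\end{proof}

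Together with Observation~\ref{obs:two} and Lemma~\ref{lem:cycle}, this gives the threshold.

\begin{corollary}\label{cor:two}
Every graph has an $\alpha$-approximately stable coloring if and only if $\alpha\ge2$. This holds both for weighted and for unweighted graphs.
\end{corollary}

\section{Computation of stable colorings}
\label{sec:computation}

Both of our reductions represent a Boolean variable by a pair of {\em switches}, one for each of its two literals. These are nodes with list $\{1,3\}$ and zero prices on that list, joined by an edge of weight $1$. Suppose all their other neighbors have color $2$. Then in a $1$-stable coloring the two switches have different colors. In that case both pay zero, so neither can move in a defection.

\subsection{Bounded coalitions}

\begin{theorem}\label{thm:np}
For every fixed $q\ge4$, deciding whether a weighted graph has a $q$-stable coloring is NP-complete.
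\end{theorem}

\begin{proof}
A coloring has only polynomially many candidate defections of size at most $q$, so the problem is in NP. We reduce from 3-SAT. Given a formula with $K$ clauses, create a pair of switches for each variable. For each clause, take a copy of the instance of Lemma~\ref{lem:four} with $e=0$. Join its node $x$ by unit edges to the switches of the literals in the clause. Remove the prices as in Theorem~\ref{thm:weighted}, choosing $D>K$.

In a $q$-stable coloring we may assume that $r_c$ has color $c$. Each copy then behaves as in Lemma~\ref{lem:four}, with $e$ equal to the number of its adjacent switches of color $1$. So every node $x$ has color $2$, and the switches of color $1$ form a truth assignment. No copy has a defection, so each has $e\ge1$. The assignment therefore satisfies every clause.

Conversely, given a satisfying assignment, give color $1$ to the switches of true literals and color $3$ to the other switches. Color each copy $(1,1,2,3)$, and give $r_c$ color $c$. The switches pay zero, as do all anchors except $r_2$ and $r_3$, which pay $K$ each. These two could avoid the heavy edges after a move only by exchanging colors. But then $r_2$ would share color $3$ with a switch and pay at least $D$. So no anchor or switch moves, and Lemma~\ref{lem:four} rules out all other defections.
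\end{proof}

\subsection{Arbitrary coalitions}

For unweighted graphs we need a way of removing prices that preserves existence in both directions.

\begin{lemma}\label{lem:anchors}
Let $\mathcal I$ be an unweighted priced instance with $n$ nodes and all prices at most $D$. Put $N=n+kD+1$. Form an unweighted graph $G$ by adding a complete $k$-partite graph with parts $R_1,\dots,R_k$ of size $N$, and joining each node $v$ of $\mathcal I$ to the first $p_v(c)$ nodes of each $R_c$. Then $G$ has a stable coloring if and only if $\mathcal I$ does.
\end{lemma}

\begin{proof}
Call the first $D$ nodes of each part {\em outer}, and the rest {\em inner}.

Given a stable coloring of $\mathcal I$, extend it by giving $R_c$ color $c$. Inner nodes pay zero, so they never move. An outer node pays at most $n$, and would pay at least $N-D>n$ after moving. So only nodes of $\mathcal I$ could move, and they face exactly their prices. The extension is therefore stable.

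Conversely, take a stable coloring of $G$. Form a bipartite graph $B$ between the $k$ parts and the $k$ colors, joining each part to the colors of its inner nodes. The inner nodes of a part have identical neighborhoods. So every color adjacent to that part in $B$ is a cheapest color for all of them.

Suppose $B$ has a cycle. Orient it, and for each part on it move one inner node from the preceding color to the following one. The two colors cost this node the same before the move. One of its neighbors leaves its new color and none enters, so it gains. This is a defection, and hence $B$ is a forest.

An inner node pays at most $(k-1)N/k<N-D$. So if a part has degree one in $B$, its color is adjacent to no other part. It follows that each component of $B$ is a single edge, an isolated color, or a tree in which every part has degree at least two. Components of the last two kinds have more colors than parts. As there are $k$ of each in total, $B$ is a perfect matching.

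Rename the colors so that the inner nodes of $R_c$ have color $c$. An outer node of $R_c$ pays at most $n+(k-1)D<N-D$ on color $c$, and at least $N-D$ on any other color. So it has color $c$ too. The nodes of $\mathcal I$ therefore face exactly their prices, and their coloring is stable in $\mathcal I$.
\end{proof}

\begin{theorem}\label{thm:sigma}
Deciding whether an unweighted graph has a stable coloring is $\Sigma_2^p$-complete.
\end{theorem}

\begin{proof}
The problem asks whether there is a coloring $\sigma$ such that no coloring $\tau$ is a defection from $\sigma$, so it lies in $\Sigma_2^p$. We reduce from the following $\Sigma_2^p$-complete problem \cite{Stockmeyer,Wrathall}: given a 3-CNF formula $\psi(\xi,\zeta)$ on two sets of variables, is there an assignment to $\xi$ under which $\psi$ is unsatisfiable? We may assume that $\psi$ has $K\ge2$ clauses.

Let $\Gamma$ be the usual graph on the occurrences of literals in $\psi$. Two occurrences are adjacent if they lie in the same clause or are negations of each other. Build the instance of Lemma~\ref{lem:gadget} from $\Gamma$ and $K$, with all $e_x=0$. For each variable in $\xi$, add a pair of switches, and join each switch to all occurrences of its literal. This time we read color $1$ on a switch as making its literal false.

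For any fixed coloring of the switches, the other nodes form the instance of Lemma~\ref{lem:gadget} in which $e_x$ is the number of switches of color $1$ adjacent to $x$. So every $1$-stable coloring consists of the base coloring together with switch colors that encode an assignment to $\xi$.

Consider any coloring of this form. The switches cannot move. By Lemma~\ref{lem:gadget}, a defection exists exactly when $\Gamma$ has an independent set of $K$ occurrences, none of them made false by the assignment. Such a set picks one literal from each clause, consistently with each other and with the assignment. It exists exactly when the assignment extends to one that satisfies $\psi$.

Thus the priced instance has a stable coloring if and only if some assignment to $\xi$ leaves $\psi$ unsatisfiable. Its size and its finite prices are polynomial in the size of $\psi$, so Lemma~\ref{lem:anchors} completes the reduction.
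\end{proof}

\end{document}
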